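\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{xcor}{Corollary}
\newtheorem{prob}{Problem}
\renewcommand{\theprob}{\Alph{prob}}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\A}{{\bf A}}
\newcommand{\e}{{\bf e}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\bu}{{\bf u}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\ee}{{\mathfrak e}}
\newcommand{\wF}{\widetilde F}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

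\begin{document}

\title[Period of the quaternionic Ikeda type lift]{The period of the Ikeda type lift to the quaternion half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a definite quaternion algebra over $\Q$ of discriminant $D$. To a primitive form $f$ of weight $k$ for $SL_2(\Z)$, Yamana attached a cusp form $I_n(f)$ of weight $k+2n-2$ on the quaternion half-space of degree $n$. We express the period $\langle I_n(f),I_n(f)\rangle$ as an explicit multiple of the product of the values of the adjoint $L$-function of $f$ at $1,3,\dots,2n-1$. This settles the last open case of the period problem for the Ikeda type lifts of level one to tube domains. For every even $n$ we also construct the lift of a primitive form of any level dividing $D$, and we prove the same formula for it.
\end{abstract}
\maketitle
\footnotetext{2020 {\it Mathematics Subject Classification.} Primary 11F67, 11F55, 11F30.}

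\section{Introduction}

When an elliptic modular form $f$ is lifted to a cusp form on a larger group, one expects the period of the lift, that is, its Petersson product with itself, to be a product of $L$-values of $f$. Such a formula yields algebraicity results, and it is the usual first step towards congruences between lifts and non-lifts. The question is particularly precise for lifts of Ikeda type, since they are normalized by explicit Fourier coefficients.

There are four kinds of irreducible tube domains of rank at least three, and each carries such a lift. Ikeda constructed it for the Siegel half-space \cite{Ik2} and the Hermitian half-space \cite{Ik4}, Yamana \cite{Y} for the quaternion half-space, and Kim and Yamauchi \cite{K-Y} for the exceptional domain. In the first two cases Ikeda \cite{Ik3}, \cite{Ik4} conjectured period formulas, which were proved by Katsurada and Kawamura \cite{K-K} and by Katsurada \cite{Kat}. Higashitani \cite{Hi} recently extended the Hermitian formula in odd degree to totally real fields. The exceptional case is due to Katsurada, Kim and Yamauchi \cite{K-K-Y}. To our knowledge, the remaining case has been open:

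\begin{prob}
Express the period of Yamana's lift of degree $n$ in terms of special values of $L$-functions of $f$.
\end{prob}

The problem concerns $n\ge 3$. For $n=2$ the domain is of orthogonal type, and the lift is the Maa{\ss} lift studied by Krieg \cite{Kr}. It is then a theta lift, to which the method of Rallis \cite{Ra} applies. In degree two Yamana also lifted the primitive forms whose level divides the discriminant $D$ of the quaternion algebra, still to the full modular group. This leaves a second problem:

\begin{prob}
Lift the primitive forms of level dividing $D$ to the full quaternion modular group in higher degree.
\end{prob}

We solve Problem B for every even $n$ (Theorem 2.2), and Problem A for every $n$ and every definite quaternion algebra (Theorem 2.3). The answer, which also covers the new lifts, is as follows.

\smallskip
{\it Up to explicit factors at $\infty$ and at the primes dividing $D$, the period of the lift $I_n(f)$, taken for the invariant measure of total mass one, equals
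$$\prod_{i=1}^n\frac{L(2i-1,f,\Ad)}{\zeta(2n+2i-2)}.$$}

We outline the proofs. In Section 3 we construct the lift by writing its Fourier-Jacobi coefficients as sums of products of theta series and translates of $f$. This method is due to Ikeda \cite{Ik1}, \cite{Ik2}, and we use it in the representation theoretic form of Ikeda and Yamana \cite{I-Y}. The additional point is that, at a ramified prime and in even degree, the normalizing factor of the Siegel series does not vanish at the parameter of a Steinberg representation.

In Section 4 we write the period as the residue of a Rankin-Selberg series, and we split this series into local factors by the mass formula. This technique is used in \cite{K-K}, \cite{Kat}, \cite{K-K-Y} and \cite{Hi}; see also Ibukiyama and Saito \cite{I-S}. The first three of these papers determine the local factors as rational functions, and \cite{Hi} treats them through local densities. The residue needs only one value of each factor, namely the mean square of the local Siegel series. In Section 5 we obtain it from Parseval's identity, since a Siegel series is the Fourier transform of a power of the denominator function. This requires no explicit formula for individual Siegel series, and it works equally at the ramified primes and at $2$. At a prime dividing the level the parameter lies outside the range of Parseval's identity, and we reach it by a weak limit. Section 6 completes the proof.

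\medskip
\noindent{\bf Notation.}
Let $H$ be a definite quaternion algebra over $\Q$, $\OO$ a maximal order, and $D$ the product of the primes ramified in $H$. We write $\Trd$ and $\Nrd$ for the reduced trace and norm, also on matrix algebras over $H$. For a matrix $a$ let $a^*$ be its conjugate transpose, and put $B[a]=a^*Ba$. A subscript $p$ denotes completion, and $\nu_p$ is the valuation of $\Q_p$.

Let $S_n$ be the space of Hermitian matrices of degree $n$ over $H$. It has dimension $n(2n-1)$ and carries the pairing $(B,x)=\frac12\Trd(Bx)$. Let $\det$ be the Moore determinant on $S_n$. It has degree $n$, and $\det 1_n=1$ and $\det B[a]=\Nrd(a)\det B$. Put $\LL=S_n(\Q)\cap M_n(\OO)$, and let $\TT$ be the dual lattice, so that $[\TT:\LL]=D^{n(n-1)}$. For non-degenerate $B$ put
$$D_B=D^{[n/2]}\det B,\qquad \ee_p(B)=\nu_p(D_B).$$
We write $B\bot B'$ for a block diagonal matrix, and the subscript $>0$ selects positive definite matrices.

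We put $\e(x)=\exp(2\pi\sqrt{-1}x)$, and let $\psi=\prod_v\psi_v$ be the character of $\A/\Q$ with $\psi_\infty=\e$. We put $\zeta_p(s)=(1-p^{-s})^{-1}$. A superscript $D$ removes the Euler factors at the primes dividing $D$. Throughout, $n\ge2$.

\section{The lift and its period}

Put $J_n=\smat{0}{-1_n}{1_n}{0}$, and let $G=G_n$ be the $\Q$-group
$$\{g\in GL_{2n}(H)\mid g^*J_ng=J_n,\ \Nrd(g)=1\}.$$
The group $G(\R)=SO^*(4n)$ is connected and almost simple. It acts on
$${\bf H}_n=\{X+\sqrt{-1}Y\mid X\in S_n(\R),\ Y\in S_n(\R)_{>0}\}$$
by $gZ=(aZ+b)(cZ+d)^{-1}$ for $g=\smat abcd$. We put $j(g,Z)=\Nrd(cZ+d)$ and $\varGamma_n=G(\Q)\cap GL_{2n}(\OO)$. For even $\kappa$, let ${\mathfrak S}_\kappa(\varGamma_n)$ be the space of holomorphic cusp forms with $F(\gamma Z)=j(\gamma,Z)^{\kappa/2}F(Z)$ for $\gamma\in\varGamma_n$. The period of $F$ is
$$\langle F,F\rangle=\int_{\varGamma_n\backslash{\bf H}_n}|F(Z)|^2(\det Y)^\kappa\,d^*Z,$$
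where $d^*Z$ is the invariant measure of total mass one. Periods of elliptic cusp forms are normalized in the same way.

For $x\in S_n(\Q_p)$ define the integer $\ell(x)\ge0$ by $[x\OO_p^n+\OO_p^n:\OO_p^n]=p^{4\ell(x)}$. The Siegel series of $B\in\TT_p$ is the power series
$$b_p(B,u)=\sum_{x\in S_n(\Q_p)/\LL_p}\psi_p((B,x))\,u^{\ell(x)}.$$
Put
$$\gamma_p(u)=\prod_{j=0}^{n-1}(1-p^{2j}u)\ \text{ if }p\nmid D,\qquad
\gamma_p(u)=\prod_{j=0}^{[(n-1)/2]}(1-p^{4j}u)\ \text{ if }p\mid D.$$
We quote the following from \cite{Y}, in our notation; see also \cite{Sh}.

\begin{prop}
Let $B\in\TT_p$ be non-degenerate. Then $b_p(B,u)=\gamma_p(u)F_p(B,u)$ for a polynomial $F_p(B,u)\in\Z[u]$ with constant term $1$. The Laurent polynomial
$$\wF_p(B,X)=X^{-\ee_p(B)}F_p(B,p^{1-2n}X^2)$$
is invariant under $X\mapsto X^{-1}$.
\end{prop}

Hence $F_p(B,u)$ has degree $\ee_p(B)$, and
\begin{equation}\label{small}
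\wF_p(B,X)=1\ \text{ if }\ee_p(B)=0,\qquad \wF_p(B,X)=X+X^{-1}\ \text{ if }\ee_p(B)=1.
\end{equation}
We put $\wF_p(B,X)=0$ for $B\notin\TT_p$. We also put $g_p(X)=\gamma_p(p^{1-2n}X^2)$, so that
\begin{equation}\label{g}
g_p(X)=\prod_{i=1}^n(1-p^{1-2i}X^2)\quad\text{or}\quad
\prod_{\substack{1\le i\le n\\ i\equiv n\bmod 2}}(1-p^{1-2i}X^2)
\end{equation}
for $p\nmid D$ or $p\mid D$, respectively.

Let $N$ be a positive divisor of $D$. {\it From now on we assume that $N=1$ or that $n$ is even.} Let $f(\tau)=\sum c_f(m)\e(m\tau)$ be a primitive form of even weight $k$ for $\varGamma_0(N)$, and put $\kappa=k+2n-2$. Choose $\alpha_p$ so that
$$c_f(p)=p^{(k-1)/2}(\alpha_p+\alpha_p^{-1})\ \text{ if }p\nmid N,\qquad
c_f(p)=p^{(k-1)/2}\alpha_p^{-1}\ \text{ if }p\mid N.$$
In the first case $|\alpha_p|=1$ by Deligne's theorem. In the second case $\alpha_p^2=p$, and the factor with $i=1$ is absent from \eqref{g}. Thus
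\begin{equation}\label{nonzero}
g_p(\alpha_p)g_p(\alpha_p^{-1})\ne0\quad\text{for all }p,
\end{equation}
and all $\wF_p(B,\alpha_p)$ are real. We define
$$I_n(f)(Z)=\sum_{B\in\TT_{>0}}A(B)\,\e((B,Z)),\qquad A(B)=D_B^{(k-1)/2}\prod_p\wF_p(B,\alpha_p).$$

\begin{thm}
$I_n(f)$ is a Hecke eigenform in ${\mathfrak S}_\kappa(\varGamma_n)$.
\end{thm}

\begin{xrem}
Yamana \cite{Y} constructed the lift for $N=1$ and for $n=2$. The new case is that of $N>1$ and even $n\ge4$. That $I_n(f)\ne0$ is contained in the next theorem.
\end{xrem}

For $p\nmid D$ put
$$L_p(s,f,\Ad)=\{(1-\alpha_p^2p^{-s})(1-p^{-s})(1-\alpha_p^{-2}p^{-s})\}^{-1},$$
and let $L^D(s,f,\Ad)$ be the product of these factors. It is well known to be holomorphic and non-zero at $s=1$. Put
$$C_{n,k}=D^{[n/2](k-1)+n(n-1)/2}\,(2\pi)^{n(n-1)}(4\pi)^{-n\kappa}\prod_{i=1}^n\Gamma(k+2i-2),$$
and for $p\mid D$ put
$$E_p(f)=\prod_{i=1}^n(1+p^{1-2i})\prod_{\substack{1\le i\le n\\ i\equiv n\bmod 2}}
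\{(1-\alpha_p^2p^{1-2i})(1-\alpha_p^{-2}p^{1-2i})\}^{-1}.$$
We can now state the period formula.

\begin{thm}
We have
$$\langle I_n(f),I_n(f)\rangle=C_{n,k}\prod_{p\mid D}E_p(f)\ \prod_{i=1}^n\frac{L^D(2i-1,f,\Ad)}{\zeta^D(2n+2i-2)}.$$
\end{thm}

It has the following consequence, analogous to a theorem of Choie and Kohnen \cite{C-K} on Siegel modular forms.

\begin{xcor}
If $k\ge 2n$, then $\pi^{2n(n-1)}\langle I_n(f),I_n(f)\rangle/\langle f,f\rangle^n$ lies in the Hecke field $\Q(f)$.
\end{xcor}

\begin{proof}
By the theorems of Rankin and Sturm \cite{St}, with our normalization of $\langle f,f\rangle$,
$$L^D(2i-1,f,\Ad)\in\pi^{k+4i-2}\langle f,f\rangle\,\Q(f)\qquad(1\le i\le k/2).$$
Each $E_p(f)$ lies in $\Q(f)$. The exponent of $\pi$ in Theorem 2.3 is therefore
$$n(n-1)-n\kappa+(nk+2n^2)-(3n^2-n)=-2n(n-1).\qedhere$$
\end{proof}

\section{Fourier-Jacobi coefficients and the proof of Theorem 2.2}

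Put $\bn(x)=\smat{1_n}{x}{0}{1_n}$ for $x\in S_n$, and $\bmm(a)=\diag(a,(a^*)^{-1})$ for $a\in GL_n(H)$. These generate a maximal parabolic subgroup $P$. We have $G(\Q_p)=P(\Q_p)K_p$, where $K_p=G(\Q_p)\cap GL_{2n}(\OO_p)$. For non-degenerate $B\in S_n(\Q)$ define functions on $G(\Q_p)$ and $G(\R)$ by
\begin{align*}
\WW_{B,p}(\bn(x)\bmm(a)k_p)&=\psi_p((B,x))\,|D_{B[a]}|_p^{n-1/2}\,\wF_p(B[a],\alpha_p)\qquad(k_p\in K_p),\\
\WW_{B,\infty}(g)&=D_B^{\kappa/2}\,\e((B,g{\bf i}))\,j(g,{\bf i})^{-\kappa/2}\qquad({\bf i}=\sqrt{-1}\,1_n).
\end{align*}
The second formula is for $B>0$; otherwise we put $\WW_{B,\infty}=0$. At every place
\begin{equation}\label{equiv}
\WW_{B,v}(\bn(x)\bmm(a)g)=\psi_v((B,x))\,\WW_{B[a],v}(g).
\end{equation}
For $g\in G(\A)$ put
$${\mathcal F}(g)=\sum_{B\in S_n(\Q)_{>0}}\ \prod_v\WW_{B,v}(g_v).$$
By Lemma 5.1 below, $|F_p(B,u)|\le b_p(0,p^{-4n})/\gamma_p(p^{-4n})$ is bounded in terms of $n$ on $|u|=p^{-4n}$. Since $F_p(B,u)$ has degree $\ee_p(B)$ and constant term $1$, we get $|\wF_p(B,\alpha_p)|\le p^{c\,\ee_p(B)}$ with $c=c(n)$. So ${\mathcal F}$ converges absolutely and locally uniformly. It is left $P(\Q)$-invariant and right $\prod_pK_p$-invariant, and
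$${\mathcal F}(g)=j(g,{\bf i})^{-\kappa/2}I_n(f)(g{\bf i})\qquad(g\in G(\R)).$$

We write $\WW_{B,p}$ as an integral. For a non-zero complex number $\alpha$ put
$$\phi_\alpha(\bn(x)\bmm(a)k_p)=|\Nrd a|_p^{n-1/2}\alpha^{\nu_p(\Nrd a)}.$$
Then $\phi_\alpha(J_n\bn(x))=(p^{1-2n}\alpha^2)^{\ell(x)}$. With $\LL_p$ of volume one, the integral
$$W_B(g)=\int_{S_n(\Q_p)}\phi_\alpha(J_n\bn(x)g)\,\psi_p(-(B,x))\,dx$$
converges absolutely for small $|\alpha|$. The substitution $x\mapsto axa^*$ gives
$$W_B(\bmm(a))=|\Nrd a|_p^{n-1/2}\alpha^{\ee_p(B)}g_p(\alpha)\wF_p(B[a],\alpha).$$
Thus $W_B(g)$ is a Laurent polynomial in $\alpha$. By \eqref{nonzero},
\begin{equation}\label{jac}
\WW_{B,p}(g)=g_p(\alpha_p)^{-1}|D_B|_p^{n-1/2}\alpha_p^{-\ee_p(B)}\,W_B(g)\big|_{\alpha=\alpha_p}.
\end{equation}

Embed $G_{n-1}$ in $G$ through the first $n-1$ coordinates, and $SL_2$ through the last one. Then $J_n=J_{n-1}w$ with $w=\smat0{-1}10$. Put $V=H^{n-1}$. For $x\in S_{n-1}$, $y,z\in V$ and a scalar $t$, write
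$$\bn(x,z,t)=\bn\left(\smat{x}{z}{z^*}{t}\right),\qquad \bu(y)=\bmm\left(\smat{1_{n-1}}y01\right),\qquad n_t=\smat1t01.$$
Fix $S\in S_{n-1}(\Q)_{>0}$. The quadratic form $S[y]$ on $V$ has dimension $4n-4$ and square discriminant. Its bilinear form is $\{y,z\}=\Trd(y^*Sz)$. The associated Weil representation $\omega$ of $SL_2(\Q_v)$ on the Schwartz space ${\mathcal S}(V_v)$ satisfies
$$\omega(n_t)\varphi(y)=\psi_v(tS[y])\varphi(y),\qquad \omega(\diag(c,c^{-1}))\varphi(y)=|c|_v^{2n-2}\varphi(cy).$$
Moreover $\omega(w^{-1})\varphi(y)$ is a non-zero constant times $\int\varphi(z)\psi_v(\{y,z\})dz$. Let $\bigotimes_v\pi_v$ be the automorphic representation of $GL_2(\A)$ attached to $f$.

\begin{lem}
Let $g\in G(\Q_v)$. There are finitely many $\varphi_i\in{\mathcal S}(V_v)$, and functions $W_i$ in the $\psi_v$-Whittaker model of $\pi_v$, such that
$$\WW_{S\bot\xi,v}(\bu(y)hg)=|\xi|_v^{n-1}\sum_i\omega(h)\varphi_i(y)\,W_i(\diag(\xi,1)h)$$
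for all $\xi\in\Q^\times$, $y\in V_v$ and $h\in SL_2(\Q_v)$. Suppose that $v=p\nmid 2D$, $S\in GL_{n-1}(\OO_p)$ and $g\in K_p$. Then one term suffices, in which $\varphi_1$ is the characteristic function of $\OO_p^{n-1}$ and $W_1$ is spherical with $W_1(1)=1$.
\end{lem}

\begin{proof}
First let $v=\infty$. Let $\tau$ be the last diagonal entry of $g{\bf i}$, and $z$ the column above it. Let $h=\smat abcd$ and $\xi>0$, and extend $S[\ ]$ and $\{\ ,\ \}$ to the complexification of $V$. Up to a constant, the left side is the product of $\xi^{n-1}$ and the two functions
$$\xi^{k/2}(c\tau+d)^{-k}\e(\xi\,h\tau),\qquad
(c\tau+d)^{2-2n}\,\e\Big(S[y]\,h\tau+\frac{\{y,z\}-cS[z]}{c\tau+d}\Big).$$
The first is $W(\diag(\xi,1)h)$, where $W$ is a multiple of an $SL_2(\R)$-translate of the Whittaker function of weight $k$. This value vanishes for $\xi<0$, as required. The second is $\omega(h)\varphi(y)$ for the Gaussian $\varphi(y)=\e(S[y]\tau+\{y,z\})$.

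Now let $v=p$. Put
$$\Phi(g')=\int_{S_{n-1}(\Q_p)}\phi_\alpha(J_{n-1}\bn(x,0,0)g')\,\psi_p(-(S,x))\,dx.$$
This is a Whittaker integral on $G_{n-1}$ for a non-degenerate character. It converges for small $|\alpha|$. By Karel \cite{Kar} it equals the integral over any large lattice, independently of $\alpha$, and so it is a Laurent polynomial in $\alpha$. Conjugation by $J_{n-1}$ takes $\bn(0,z,t)$ to a unipotent element of $P$. Therefore
\begin{equation}\label{Phi}
\begin{split}
\Phi(\bn(x,z,t)g')&=\psi_p((S,x))\,\Phi(g'),\\
\Phi(\diag(c,c^{-1})g')&=|c|_p^{2n-1}\alpha^{2\nu_p(c)}\,\Phi(g').
\end{split}
\end{equation}
Put $\Psi(h)(y)=\Phi(\bu(y)hg)$. We have
$$\bu(y)\bn(0,z,t)=\bn(tyy^*+yz^*+zy^*,\,z+ty,\,t)\,\bu(y).$$
Taking $t=0$ and $z$ small, we find that $\Psi(h)(y)=\psi_p(\{y,z\})\Psi(h)(y)$. So $\Psi(h)$ has compact support, and it belongs to ${\mathcal S}(V_p)$. Taking $z=0$ and using \eqref{Phi}, we find that $U(h)=\omega(h)^{-1}\Psi(h)$ satisfies
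\begin{equation}\label{ind}
U(n_t\diag(c,c^{-1})h)=|c|_p\,\alpha^{2\nu_p(c)}\,U(h).
\end{equation}
On $SL_2(\Z_p)$ the function $U$ is locally constant, and its values lie in a finite-dimensional space. Both statements hold uniformly in $\alpha$, since $\phi_\alpha$ is right $K_p$-invariant. Hence $U(h)=\sum_iU_i(h)\varphi_i$ with finitely many $\varphi_i$ independent of $\alpha$. The scalar functions $U_i$ satisfy \eqref{ind} and are Laurent polynomials in $\alpha$.

Matrix multiplication gives
$$w\,\bn(0,z+ty,t)\,\bu(y)=\bn(-tyy^*-yz^*-zy^*,\,y,\,0)\,\bu(-z)\,w\,n_t.$$
For small $|\alpha|$ we therefore have
\begin{align*}
W_{S\bot\xi}(\bu(y)hg)&=\int_{\Q_p}\int_{V_p}\Phi(w\,\bn(0,z,t)\bu(y)hg)\,\psi_p(-\xi t)\,dz\,dt\\
&=\int_{\Q_p}\psi_p(-tS[y]-\xi t)\int_{V_p}\Psi(wn_th)(z)\,\psi_p(\{y,z\})\,dz\,dt\\
&=c_S\sum_i\omega(h)\varphi_i(y)\int_{\Q_p}U_i(wn_th)\,\psi_p(-\xi t)\,dt,
\end{align*}
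where $c_S$ is a constant. In the last step the inner integral applies $\omega(w^{-1})$ to $\Psi(wn_th)=\sum_iU_i(wn_th)\,\omega(wn_th)\varphi_i$.

Let $\chi(c)=\alpha^{\nu_p(c)}$. By \eqref{ind}, $U_i$ extends to a vector of the normalized principal series ${\rm Ind}(\chi,\chi^{-1})$ of $GL_2(\Q_p)$. Let $W_i$ be its Jacquet integral. The last integral above is then
$$|\xi|_p^{-1/2}\alpha^{\nu_p(\xi)}W_i(\diag(\xi,1)h).$$
Both sides of the resulting identity are Laurent polynomials in $\alpha$, so it holds at $\alpha=\alpha_p$. Since $D_{S\bot\xi}=\xi D_{S\bot1}$, \eqref{jac} turns it into the asserted formula after we rescale the $W_i$.

It remains to see that $W_i$ belongs to $\pi_p$. If $p\nmid N$, the principal series is $\pi_p$. If $p\mid N$, then $\chi=\eta|\cdot|_p^{-1/2}$ with $\eta^2=1$ and $\eta(p)=p^{1-k/2}c_f(p)$. The principal series then has the subrepresentation $\eta\circ\det$, and the quotient is the twisted Steinberg representation $\pi_p$. The Jacquet integral kills the one-dimensional subrepresentation, so it factors through $\pi_p$.

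In the unramified case, $\Psi(h)$ is independent of $h\in SL_2(\Z_p)$. By the argument for compact support, it is a multiple of the characteristic function of $\OO_p^{n-1}$, which $SL_2(\Z_p)$ fixes. So there is one term, and it is spherical. Finally $\WW_{S\bot1,p}(1)=1$ by \eqref{small}, whence $W_1(1)=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 2.2}]
Let ${\mathcal F}_S$ be the part of ${\mathcal F}$ in which $B$ has upper left block $S$. Such a $B$ is uniquely of the form $(S\bot\xi)\big[\smat{1_{n-1}}y01\big]$ with $\xi\in\Q_{>0}$ and $y\in V$. Fix $g\in G(\A)$. By \eqref{equiv}, Lemma 3.1 and the product formula, the function $h\mapsto{\mathcal F}_S(hg)$ on $SL_2(\A)$ is a finite sum of functions
$$\Big(\sum_{y\in V}\omega(h)\varphi(y)\Big)\Big(\sum_{\xi\in\Q^\times}W(\diag(\xi,1)h)\Big),$$
with $\varphi\in{\mathcal S}(V_\A)$ and $W$ in the Whittaker model of $\bigotimes\pi_v$. The first factor is a theta series and the second is a cusp form. Both are left $SL_2(\Q)$-invariant, so ${\mathcal F}(wg)={\mathcal F}(g)$.

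By the Bruhat decomposition, $P(\Q)$ and $w$ generate $G(\Q)$. Hence ${\mathcal F}$ is left $G(\Q)$-invariant, and $I_n(f)$ is modular for $\varGamma_n$. It is cuspidal because only positive definite $B$ occur in ${\mathcal F}(g)$, for every $g$. Finally, the Hecke algebra of $(G(\Q_p),K_p)$ acts on $\phi_\alpha$ by scalars which are Laurent polynomials in $\alpha$. By \eqref{jac} it acts on each $\WW_{B,p}$, and hence on ${\mathcal F}$, by their values at $\alpha_p$.
\end{proof}

\section{The Rankin-Selberg series and reduction to local computations}

Let $dB$ be the volume form on $S_n$ defined by a basis of $\TT$. Then $\TT_p$ has volume one. On $S_n(\R)$, $dB$ is $D^{n(n-1)/2}$ times the Euclidean measure of $(\ ,\ )$. The gamma integral of the cone (\cite{F-K}, Theorem VII.1.1) therefore gives
\begin{equation}\label{gamma}
\int_{S_n(\R)_{>0}}D_B^{k-1}e^{-4\pi(B,1_n)}\,dB=C_{n,k}.
\end{equation}
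For $r\ne0$ let $X_r$ be the hypersurface $D_B=r$, with the volume form $dB/dD_B$. Put
\begin{align*}
\sigma_p(r)&=\int_{X_r(\Q_p)}\wF_p(B,\alpha_p)^2\,\Big|\frac{dB}{dD_B}\Big|_p,\\
\rho(r)&=\int_{X_r(\R)_{>0}}D_B^{k-1}e^{-4\pi(B,1_n)}\,\Big|\frac{dB}{dD_B}\Big|_\infty.
\end{align*}
The function $\wF_p$ is $GL_n(\OO_p)$-invariant, and $\Nrd(\OO_p^\times)=\Z_p^\times$. So $\sigma_p(r)$ depends only on $\nu_p(r)$. Integration along the fibres of $B\mapsto D_B$ gives, for real $s$,
\begin{equation}\label{Rp}
R_p(s):=\sum_{e\ge0}\sigma_p(p^e)p^{-es}=\zeta_p(1)\int_{\TT_p}\wF_p(B,\alpha_p)^2\,|D_B|_p^{s-1}\,dB.
\end{equation}

For $p\nmid D$, the lattice $\TT_p$ is that of alternating matrices of degree $2n$ over $\Z_p$, and $\det$ becomes the Pfaffian. Igusa's formula (\cite{Ig}, Chapter 10) reads
\begin{equation}\label{igusa}
\int_{\TT_p}|D_B|_p^{s-1}\,dB=\prod_{i=1}^n\frac{1-p^{1-2i}}{1-p^{2-2i-s}}.
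\end{equation}
In particular $\sigma_p(1)=1+O(p^{-3})$, so $\sigma(m)=\prod_p\sigma_p(m)$ converges for every positive integer $m$. We put
$$R(s)=\sum_{m\ge1}\sigma(m)m^{-s}=\prod_pR_p(s).$$
Up to a constant and a shift of $s$, this is the Rankin-Selberg series of $I_n(f)$.

\begin{prop}
Suppose that $R(s)$ converges for $s>1$. Then
$$\langle I_n(f),I_n(f)\rangle=C_{n,k}\lim_{s\to1+}(s-1)R(s).$$
\end{prop}

\begin{proof}
Let $M$ be the group of elements of reduced norm one in $GL_n(H)$. For $t>0$ and $a\in M(\R)$ put
$$Q(t,a)=t^{n\kappa}\sum_{B\in\TT_{>0}}A(B)^2e^{-4\pi t(B[a],1_n)}.$$
This is the mean of $|{\mathcal F}(\bn(x)\bmm(\sqrt t\,a))|^2$ over $x\in S_n(\R)/\LL$. The function $|{\mathcal F}|^2$ on $\varGamma_n\backslash G(\R)$ is continuous and tends to zero at infinity, so $Q$ is bounded. The group $\bn(S_n(\R))$ is the full expanding horospherical subgroup of the flow $\bmm(\sqrt t\,1_n)$ as $t\to0$. This flow is mixing, because $G(\R)$ is connected and almost simple. Hence the translates of the closed horospherical orbit become equidistributed (\cite{K-M}, Proposition 2.2.1), and
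$$\lim_{t\to0}Q(t,a)=\langle I_n(f),I_n(f)\rangle\qquad\text{for every }a.$$
Let $q(y)$ be the mean of $Q(y^{1/n},a)$ over $(M(\Q)\cap GL_n(\OO))\backslash M(\R)$. Then $q$ is bounded. By dominated convergence it has the same limit as $y\to0$.

We compute $q$ by the mass formula in Weil's form \cite{W}. By strong approximation for $M$, the mean may be taken over $M(\Q)\backslash M(\A)$, with $\wF_p(B[a_p],\alpha_p)^2$ as the factor at $p$. Non-degenerate Hermitian matrices of degree $n$ over $H_p$ are all equivalent. So are positive definite ones over $H$, or over $H\otimes\R$. An equivalence between matrices of equal determinant has reduced norm one. Thus $X_m(\Q)_{>0}$ is one $M(\Q)$-orbit. Since $X_m(\Q_p)\cap\TT_p$ is one orbit of $M(\Q_p)\cap GL_n(\OO_p)$ for $p\nmid mD$, the set $X_m(\A)_{>0}$ is one $M(\A)$-orbit.

The stabilizer of a point is an inner form of a symplectic group. Both it and $M$ have Tamagawa number one, and $dB/dD_B$ is an $M$-invariant rational volume form. Unfolding gives, for non-negative $\Xi$,
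$$\int_{M(\Q)\backslash M(\A)}\ \sum_{B\in X_m(\Q)_{>0}}\Xi(B[a])\,da=\int_{X_m(\A)_{>0}}\Xi(B)\,\Big|\frac{dB}{dD_B}\Big|_\A.$$
We apply this for each $m$, and replace $B$ by $B/t$ at the real place. As $n\kappa=n(k-1)+\dim S_n$, the result is
$$q(y)=y\sum_{m\ge1}\sigma(m)\rho(my).$$
All terms are non-negative, so for $s>1$
$$\int_0^\infty q(y)\,y^{s-2}\,dy=R(s)\int_{S_n(\R)_{>0}}D_B^{k+s-2}e^{-4\pi(B,1_n)}\,dB<\infty.$$
Multiply by $s-1$ and let $s\to1+$. The integral over $y\ge1$ is bounded by its value at $s=2$, so it contributes nothing. The integral over $y\le1$ contributes $\lim_{y\to0}q(y)$. Now use \eqref{gamma}.
\end{proof}

\section{The mean square of the local Siegel series}

In this section we fix $p$ and evaluate the integral in \eqref{Rp} at $s=1$.

\subsection{The Siegel series of the zero matrix}

The following formula is standard (cf. \cite{Sh}). We derive it in order to fix its form at the ramified primes.

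\begin{lem}
Put $\delta=1$ if $p\nmid D$, and $\delta=2$ if $p\mid D$. Then
$$b_p(0,u)=\prod_{j=0}^{n-1}\frac{1-p^{2\delta j}u}{1-p^{2n+2j-1}u}.$$
In particular this series converges for $|u|<p^{3-4n}$.
\end{lem}

\begin{proof}
Let $u=p^{1-2n}\alpha^2=p^{-s}$ with $s$ large. Then $b_p(0,u)=\int\phi_\alpha(J_n\bn(x))dx$ is an intertwining integral of a spherical vector. We regard $\phi_\alpha$ as induced from the parabolic subgroup with Levi factor $(H_p^\times)^n$. The normalized exponents of $|\Nrd|_p$ are $s_j=(s-1)/2-2j$ for $0\le j<n$. By the method of Gindikin and Karpelevich (see \cite{Ca}), the integral is a product of integrals of rank one. A diagonal entry of $x$ contributes
$$\int_{\Q_p}\max(1,|t|_p)^{-z-1}dt=\frac{\zeta_p(z)}{\zeta_p(z+1)}\qquad\text{at }z=2s_j,$$
and an entry above the diagonal contributes
$$\int_{H_p}[t\OO_p+\OO_p:\OO_p]^{-(z+2)/2}dt=\frac{\zeta_{H_p}(z)}{\zeta_{H_p}(z+2)}\qquad\text{at }z=s_i+s_j.$$
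Here $\zeta_{H_p}(z)$ is $\zeta_p(z)\zeta_p(z-1)$ for $p\nmid D$, and $\zeta_p(z)$ for $p\mid D$. For fixed $j$ the product over $i<j$ telescopes, and we get
$$b_p(0,p^{-s})=\prod_{j=0}^{n-1}\frac{\zeta_p(s-4j-1)\,\zeta_{H_p}(s-4j+1)}{\zeta_p(s-4j)\,\zeta_{H_p}(s-2j+1)}.$$
Cancelling common factors gives the assertion.
\end{proof}

\subsection{Parseval's identity}

\begin{prop}
For $0<|X|,|Y|<p^{1/4}$ we have
\begin{equation}\label{pars}
\int_{\TT_p}\wF_p(B,X)\wF_p(B,Y)\,(XY)^{\ee_p(B)}\,dB=\frac{b_p(0,p^{2-4n}X^2Y^2)}{g_p(X)g_p(Y)},
\end{equation}
and the integral converges absolutely.
\end{prop}

\begin{proof}
The compact group $\TT_p$ is dual to $S_n(\Q_p)/\LL_p$. By Lemma 5.1, the even function $u^{\ell(x)}$ on the latter group is square-summable if $|u|^2<p^{3-4n}$. Its Fourier transform is the $L^2$-limit of the partial sums of $b_p(B,u)$. For non-degenerate $B$, and so almost everywhere, these sums are eventually equal to $\gamma_p(u)F_p(B,u)$. Thus, if also $|u'|^2<p^{3-4n}$,
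$$\gamma_p(u)\gamma_p(u')\int_{\TT_p}F_p(B,u)F_p(B,u')\,dB=\sum_x(uu')^{\ell(x)}=b_p(0,uu').$$
Take $u=p^{1-2n}X^2$ and $u'=p^{1-2n}Y^2$.
\end{proof}

\subsection{Explicit formula for the mean square}

\begin{thm}
We have
$$\int_{\TT_p}\wF_p(B,\alpha_p)^2\,dB=
\begin{cases}\displaystyle\prod_{i=1}^n\frac{L_p(2i-1,f,\Ad)}{\zeta_p(2n+2i-2)}&\text{if }p\nmid D,\\[4mm]
E_p(f)&\text{if }p\mid D.\end{cases}$$
\end{thm}

\begin{proof}
By Lemma 5.1, $b_p(0,p^{2-4n})$ equals $\prod_{i=1}^n\zeta_p(2i-1)/\zeta_p(2n+2i-2)$ for $p\nmid D$, and $\prod_{i=1}^n(1+p^{1-2i})$ for $p\mid D$. In view of \eqref{g}, it suffices to prove
\begin{equation}\label{ms}
\int_{\TT_p}\wF_p(B,X)^2\,dB=\frac{b_p(0,p^{2-4n})}{g_p(X)g_p(X^{-1})}
\end{equation}
at $X=\alpha_p$. For $|X|=1$ this is \eqref{pars} with $Y=X^{-1}$, by Proposition 2.1. This settles the case $p\nmid N$.

Let $p\mid N$, and put $\alpha=\alpha_p=\pm p^{1/2}$. Write $v(X)=\sum_lv_lX^l$ for the function $B\mapsto\wF_p(B,X)$. Then $v_l=v_{-l}$, and $v_l(B)=0$ if $|l|>\ee_p(B)$. Take $Y=\overline X$ in \eqref{pars}, and average over $|X|=r$, where $1<r<p^{1/4}$. With norms in $L^2(\TT_p)$, this gives
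$$\sum_{l\ge0}r^{4l}\|v_l\|^2\le\sum_l\int_{\TT_p}v_l(B)^2\,r^{2l+2\ee_p(B)}\,dB<\infty.$$
Hence $v$ is a holomorphic $L^2$-valued function on the annulus $p^{-1/2}<|X|<p^{1/2}$. By analytic continuation, \eqref{ms} holds on this annulus.

Let $X$ tend to $\alpha$ through real points of the annulus. By \eqref{ms} and \eqref{nonzero}, $\|v(X)\|$ stays bounded. So $v(\alpha)\in L^2(\TT_p)$ by Fatou's lemma. Now take $Y=\alpha^{-1}$ in \eqref{pars}. Since $v(\alpha^{-1})=v(\alpha)$, we obtain
$$\int_{\TT_p}(X/\alpha)^{\ee_p(B)}\,v(X)\,v(\alpha)\,dB=\frac{b_p(0,p^{2-4n}X^2\alpha^{-2})}{g_p(X)g_p(\alpha^{-1})}$$
for $|X|$ near $1$. On the annulus we have $|X/\alpha|<1$, so both sides are holomorphic there and the identity persists. As $X\to\alpha$ through real points, $(X/\alpha)^{\ee_p(B)}v(X)$ is bounded in $L^2$ and tends to $v(\alpha)$ almost everywhere. It therefore tends weakly to $v(\alpha)$. The limit of the last identity is \eqref{ms} at $X=\alpha$.
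\end{proof}

\section{Proof of Theorem 2.3}

\begin{proof}[{\bf Proof of Theorem 2.3}]
By \eqref{Rp} and Theorem 5.3, every $R_p(1)$ is finite. The terms of $R_p(s)$ are non-negative, so $R_p$ is continuous on $s\ge1$.

Let $p\nmid D$, and put $\lambda_p=\alpha_p+\alpha_p^{-1}\in[-2,2]$. The implied constants below depend only on $n$. By \eqref{small} and \eqref{igusa}, the terms of $R_p(s)$ with $e\le1$ add up to
$$\prod_{i=2}^n(1-p^{1-2i})\Big(1+\lambda_p^2p^{-s}\sum_{i=1}^np^{2-2i}\Big)=1+\lambda_p^2p^{-s}+O(p^{-3})\qquad(s\ge1).$$
On the other hand, Theorem 5.3 gives $R_p(1)=1+\lambda_p^2p^{-1}+O(p^{-2})$. So the terms with $e\ge2$ add up to $O(p^{-2})$ at $s=1$. By positivity the same bound holds for all $s\ge1$. Consequently
$$T_p(s):=\frac{R_p(s)}{\zeta_p(s)L_p(s,f,\Ad)}=1+O(p^{-2})$$
uniformly for $s\ge1$. Thus
$$R(s)=\zeta^D(s)\,L^D(s,f,\Ad)\prod_{p\mid D}R_p(s)\prod_{p\nmid D}T_p(s)$$
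converges for $s>1$, and the last product is continuous at $s=1$.

The residue of $\zeta^D(s)$ at $s=1$ is $\prod_{p\mid D}\zeta_p(1)^{-1}$. By Theorem 5.3 we have $R_p(1)=\zeta_p(1)E_p(f)$ for $p\mid D$, and
$$T_p(1)=L_p(1,f,\Ad)^{-1}\prod_{i=1}^n\frac{L_p(2i-1,f,\Ad)}{\zeta_p(2n+2i-2)}\qquad\text{for }p\nmid D.$$
Therefore
$$\lim_{s\to1+}(s-1)R(s)=\prod_{p\mid D}E_p(f)\ \prod_{i=1}^n\frac{L^D(2i-1,f,\Ad)}{\zeta^D(2n+2i-2)},$$
and Proposition 4.1 gives the theorem.
\end{proof}

\end{document}
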